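\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Graphon McKean--Vlasov SDEs of Nemytskii-type\\ with Density Dependent Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
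\maketitle

\begin{abstract}
We construct weak solutions to a continuum of McKean--Vlasov SDEs in which both the drift and the diffusion matrix depend on a graphon average of the marginal densities, evaluated at the current position. The initial laws are arbitrary and the kernels only need integrable rows. The coefficients are bounded, uniformly elliptic, measurable in time and space, and continuous in the density. The one further assumption is a scale invariant bound on how fast the diffusion matrix varies with the density. Grube, Pang and R\"ockner had treated constant diffusion, bounded initial densities and H\"older drifts.

The proof rests on a compactness theorem for the Fokker--Planck system that uses no entropy and no gradient estimate. For scalar diffusion its hypothesis is explicit and its constant is optimal. For matrix diffusion we show that parabolicity alone does not give compactness. For additive noise we also prove strong well-posedness in every dimension, including cases with arbitrary initial laws.
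\end{abstract}

\section{Introduction}
\subsection{Motivation}
Let $I=[0,1]$ and $T\in(0,\infty)$. We consider the following system, indexed by $u\in I$:
\begin{equation}\label{SDE}\tag{GMVSDE}
\begin{cases}
dX^u_t=b\big(t,X^u_t,(k_1p)^u(t,X^u_t)\big)\,dt+\sigma\big(t,X^u_t,(k_2p)^u(t,X^u_t)\big)\,dW^u_t,\\
\mathcal L_{X^u_t}(dx)=p^u(t,x)\,dx,\qquad \mathcal L_{X_0^u}=\nu^u,
\end{cases}
\end{equation}
where $(kp)^u:=\int_I k(u,v)p^v\,dv$. The main example is $k_1=k_2=K(u,v)/\int_IK(u,v')\,dv'$ for a graphon $K$. In this form the system was proposed by Grube, Pang and R\"ockner \cite{GPR} as the expected limit of particles on a dense graph which interact moderately in the sense of Oelschl\"ager \cite{Oel}. With $a:=\frac12\sigma\sigma^*$, the densities solve
\begin{equation}\label{FPE}\tag{GFPE}
\partial_tp^u=\partial_{i}\partial_j\big(a_{ij}(t,x,(k_2p)^u)\,p^u\big)-\dv\big(b(t,x,(k_1p)^u)\,p^u\big).
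\end{equation}

The existence theorem of \cite{GPR} concerns $\sigma=\sqrt2\,\Id$. In that case \eqref{FPE} is semilinear and heat kernel estimates give compactness. Once $a$ depends on its last variable $r$, \eqref{FPE} is a cross-diffusion system with a continuum of species, and it need not even be parabolic.

To see when it is, take finitely many species and linearise at a constant positive state in the variables $\delta p^u/p^u$. The symbol in a unit direction $e$ is $\mathrm{diag}(e^*a^ue)(\Id+\Theta\mathsf P)$. Here $\Theta$ is diagonal with entries $r\partial_r\log(e^*ae)$, and $\mathsf P$ is the stochastic matrix with rows proportional to $k_2(u,v)p^v$. By Gershgorin's theorem, the system is parabolic for every kernel if
\begin{equation}\label{P}\tag{P}
-\vartheta a\le r\,\partial_ra\le\vartheta a\quad\text{for some }\vartheta<1 .
\end{equation}
For a complete bipartite graph $\mathsf P$ has the eigenvalues $\pm1$, so the threshold $1$ cannot be raised.

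\subsection{Goals of this paper}
Our main result, Theorem~\ref{thm:weak}, gives weak solutions to \eqref{SDE} with density dependent diffusion. It contains \cite[Theorem 3.1]{GPR} and goes beyond it in four ways.
\begin{enumerate}[label=(\roman*)]
\item The diffusion matrix may depend on $(k_2p)^u$, and it is merely measurable in $(t,x)$.
\item The initial laws are arbitrary.
\item The drift is merely continuous in $r$. Without continuity, existence fails.
\item The kernels need not define bounded operators, and no continuity in $u$ is assumed.
\end{enumerate}
We need a bound on $r\partial_ra$, but no smallness of the densities or of the kernels. For scalar $a$ we cover every $\vartheta<1$ in \eqref{P}, provided the ellipticity ratio is below an explicit number depending on $\vartheta$. For matrix valued $a$ we cover every ellipticity ratio, provided $\vartheta$ is below a number depending on that ratio and on $d$.

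The idea is as follows. Approximate densities could oscillate on small scales. We measure the oscillation at a point $(t,x)$ by the Young measure, \emph{divided by its mean}. After this normalisation $k_2$ acts as a Markov kernel, whatever its size, so $(k_2p)^u$ oscillates no more than the worst $p^v$. The equation for $p^u$, in turn, shows that $p^u$ oscillates less than $(k_2p)^u$ by a fixed factor. The supremum over the labels must therefore vanish. This gives the compactness result, Theorem~\ref{thm:compact}.

One would like to assume only \eqref{P}. Theorem~\ref{thm:sharp} shows that compactness is then false for matrix valued $a$ and $d\ge4$, even if $a$ is arbitrarily close to $\Id$. We do not decide whether solutions still exist under \eqref{P} alone, or whether compactness holds under \eqref{P} for scalar $a$ with a large ellipticity ratio. Our results on strong solutions and uniqueness require $\sigma$ to be independent of $r$.

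\subsection{Literature}
Besides \cite{GPR}, the closest work is that of Djete \cite{Dj}. He treats mean field games with common noise, a bounded graphon, a drift that is Lipschitz in the density, and a diffusion $\sigma(t,x)$ that is Lipschitz in $x$ and independent of the density. For one species and additive noise, Hao, R\"ockner and Zhang \cite{HRZ} allow arbitrary initial laws and drifts that are continuous in the density. Our uniqueness proof builds on their Duhamel estimates. For one species, Barbu and R\"ockner \cite{BR} handle Nemytskii-type diffusion by monotonicity. Their results need no upper bound on $r\partial_ra$ and are not contained in ours. Neither is the uniqueness theorem in \cite{GPR} for a diffusion depending on $p^u$ itself.

For cross-diffusion systems of this form with finitely many species, global solutions for large data are usually obtained from an entropy, see \cite{CDJ,LM,CJW}. Desvillettes and Moussa \cite{DM} treat small data, and discuss the lack of a source of strong compactness when no entropy is known. Young measures were recently applied to degenerate cross-diffusion systems in \cite{Sk,El}. We know of no earlier existence result for \eqref{SDE} with a diffusion depending on the graphon average.

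Several of our tools are classical. We use Tartar's compensated compactness \cite{Ta}, the $L^2$ duality estimate of Pierre and Schmitt \cite{PS}, and Krylov's occupation estimates \cite{Kr1,Kr2}. The reverse H\"older property of adjoint solutions goes back to Fabes and Stroock \cite{FS}. Our last counterexample is a four-point laminate in the manner of Tartar's square, see \cite{Mu}, and \cite{GN} for divergence-free fields.

\subsection{Structure of the paper}
Section~\ref{sec:def} defines solutions, and Section~\ref{sec:main} states the results. Section~\ref{sec:scheme} introduces the approximation scheme. Section~\ref{sec:weak} deduces weak existence from the compactness theorem, which is proved in Section~\ref{sec:compact}. Section~\ref{sec:strong} deals with strong solutions and uniqueness, and Section~\ref{sec:sharp} with the counterexamples. The appendices state the results we quote on occupation times, Young measures and Fubini extensions.

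\subsection{Notation}
We write $Z=(0,T)\times\R^d$, $z=(t,x)$ and $s_*=1+1/d$. Functions on $Z$ are extended by zero. The average of $f$ over a set $Q$ is $\av fQ$. Matrices carry the operator norm and the order of quadratic forms. The heat kernel is $g_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$. Subsequences are not relabelled.

\section{Definition of solutions to \eqref{SDE}}\label{sec:def}
Let $u\mapsto\nu^u\in\mathcal P(\R^d)$ be Borel.
\begin{definition}\label{def:weak}
A \emph{weak solution} is a Borel family $(\Q^u)_{u\in I}$ of probability measures on $C([0,T];\R^d)^2$, together with a Borel function $p:I\times Z\to[0,\infty)$, such that for a.e.\ $u$ the coordinate process $(X,W)$ has the following properties under $\Q^u$:
\begin{enumerate}[label=(\roman*)]
\item $W$ is a Wiener process for the filtration of $(X,W)$, and $X_0$ has law $\nu^u$;
\item $X_t$ has density $p^u(t,\cdot)$ for a.e.\ $t$;
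\item $(X,W)$ satisfies the $u$-th equation of \eqref{SDE}.
\end{enumerate}
It is \emph{strong} if, for a.e.\ $u$, $X=F(X_0,u,W)$ $\Q^u$-a.s., with one measurable non-anticipating functional $F$. \emph{Pathwise uniqueness} means that two solutions with the same initial values and the same noises coincide a.s.\ for a.e.\ $u$.
\end{definition}

\begin{remark}
By Theorem~\ref{thm:fubini}, a weak solution can be realised on a Fubini extension as a jointly measurable, essentially pairwise independent family $(X^u,W^u)$. This is the formulation of \cite[Definition 2.1]{GPR}, except that (ii) is required there for every $t>0$. For rough $a$ that cannot be expected even for linear equations \cite{FK}. For constant $\sigma$ it holds by Girsanov's theorem.
\end{remark}

\section{Main results}\label{sec:main}
We use the following conditions.
\begin{enumerate}
\item[(K)] $k_1,k_2:I^2\to[0,\infty)$ are Borel, and $k_i(u,\cdot)\in L^1(I)$ for every $u$.
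\item[(C)] $b:Z\times[0,\infty)\to\R^d$ and $\sigma:Z\times[0,\infty)\to\R^{d\times d}$ are Borel and continuous in the last variable. Moreover $|b|\le B$ and $\lambda\Id\le a\le\Lambda\Id$, where $\lambda>0$.
\item[(D1)] For all $z$ and all $r,r'>0$,
\[|a(z,r)-a(z,r')|\le\theta_0\,|\log(r/r')|.\]
Here $\theta_0=\theta_0(d,\lambda,\Lambda)>0$ is the constant fixed in Section~\ref{sec:step2}.
\item[(D2)] $a=\alpha\Id$, and there is $\theta<1$ such that for all $z$ and all $r,r'>0$,
\[|\alpha(z,r)-\alpha(z,r')|\le\theta\,\underline\alpha(z)\,\frac{|r-r'|}{\max(r,r')},\qquad\underline\alpha(z):=\inf_r\alpha(z,r).\]
\end{enumerate}

\begin{remark}\label{rem:hyp}
\begin{enumerate}[label=(\roman*)]
\item Condition (D1) holds whenever $a$ does not depend on $r$. It also holds for $a(z,r)=A(z,\eps\log(1+r))$, if $A$ is uniformly Lipschitz in its last variable and $\eps$ is small. Condition (D2) holds for $\alpha=1+\gamma r/(1+r)$ with $-\frac12<\gamma<1$.
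\item Let $a=\alpha\Id$ satisfy \eqref{P}, and let $\kappa=\Lambda/\lambda>1$. Then (D2) holds if
\[\kappa+\kappa^{-1/\vartheta}<2 .\]
For each $\vartheta\in(0,1)$ this is true when $\kappa$ is close to $1$. Indeed, for $y=r'/r<1$ we have $|\alpha(z,r)-\alpha(z,r')|\le\kappa\underline\alpha\,(1-\max(y^\vartheta,\kappa^{-1}))$. The quotient of the right-hand side by $1-y$ is largest at $y=\kappa^{-1/\vartheta}$. So one can take $\theta=(\kappa-1)/(1-\kappa^{-1/\vartheta})$.
\item In \cite{GPR} the rows of the kernel are finite measures $\tilde K(u)$. Hypothesis (H2) there requires that $\tilde K$ act boundedly on $L^1(I)$ and that $\int\|\tilde K(u+h)-\tilde K(u)\|_{\mathrm{TV}}^{\alpha_0}du\to0$ as $h\to0$, for some $\alpha_0>0$. This implies (K), after a change on a null set of labels. To see this, note that the singular part $\tilde K^s(u)$ is carried by a null set, which $\tilde K(u')$ does not charge for a.e.\ $u'$. Hence $\|\tilde K(u')-\tilde K(u)\|_{\mathrm{TV}}\ge\|\tilde K^s(u)\|_{\mathrm{TV}}$ for a.e.\ $(u,u')$. By Fubini's theorem and the continuity assumption, $\tilde K^s=0$ a.e.
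\end{enumerate}
\end{remark}

\subsection{Weak and strong solutions to \eqref{SDE}}
\begin{theorem}\label{thm:weak}
Assume (K), (C), and either (D1) or (D2). Then \eqref{SDE} has a weak solution for every Borel family $(\nu^u)_{u\in I}$ of probability measures. Its densities solve \eqref{FPE} in the sense of distributions.
\end{theorem}

\begin{theorem}\label{thm:strong}
Assume (K) and (C). Let $\sigma$ be independent of $r$ and Lipschitz in $x$, uniformly in $t$. Then every weak solution is strong. In particular, strong solutions exist for all initial laws.
\end{theorem}

\begin{theorem}\label{thm:unique}
Assume (K) and (C), with $\sigma=\sqrt2\,\Id$ and any $d\ge1$. Suppose that, for some $\gamma\in[0,1]$ and $L<\infty$,
\[|b(z,r)-b(z,r')|\le L\,|r-r'|\,(1+\min(r,r'))^{-\gamma}.\]
Then pathwise uniqueness holds in each of the following cases.
\begin{enumerate}[label=(\roman*)]
\item $\esssup_u\int_I k_1(u,v)\,dv<\infty$, and $\esssup_u\|\nu^u\|_{L^q}<\infty$ for some $q\in[1,\infty]$ with $q>d(1-\gamma)$. For $q=1$ we impose no condition on $\nu^u$.
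\item $k_1$ acts boundedly on $L^1(I)$, and $\esssup_u\|\nu^u\|_{L^\infty}<\infty$.
\end{enumerate}
\end{theorem}
Case (i) covers every degree-normalised graphon, and it allows arbitrary initial laws when $\gamma>1-1/d$. Case (ii) contains \cite[Corollary 3.4]{GPR} and removes the restriction $d\ge3$ made there.

\subsection{Compactness for \eqref{FPE}}
We call $p:Z\to[0,\infty)$ a \emph{regular density with diffusion matrix $A$} if $p\,dx\,dt=\mathcal L_{X_t}(dx)\,dt$ for a solution of
\begin{equation}\label{lin}
dX_t=\beta(t,X_t)\,dt+\sqrt{2A(t,X_t)}\,dW_t,\qquad|\beta|\le B,\quad\lambda\Id\le A\le\Lambda\Id .
\end{equation}
The initial law is arbitrary. The coefficients are Borel and Lipschitz in $x$, uniformly in $t$. No estimate below depends on their Lipschitz constants.

\begin{theorem}\label{thm:compact}
Assume (K), (C), and either (D1) or (D2). For each $n$, let $p_n^u$, $u\in I$, be regular densities with diffusion matrices $a_n^u$, both jointly Borel in $(u,z)$. In case (D2) let $a_n^u$ be scalar. Let $\eta_n$ be probability measures on $\R^{1+d}$ whose supports shrink to the origin, and put $r_n^u=\eta_n*(k_2p_n)^u$. Suppose that
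\begin{equation}\label{approx}
a_n^u-a(\cdot,r_n^u)\to0\quad\text{locally in measure on }I\times Z.
\end{equation}
Then there is a subsequence along which $\int_Ih(v)p_n^v\,dv$ converges in $L^1_\loc(Z)$ for every $h\in L^1(I)$.
\end{theorem}

\subsection{Sharpness of the conditions}
\begin{theorem}\label{thm:sharp}
\begin{enumerate}[label=(\roman*)]
\item Theorem~\ref{thm:weak} fails if $b$ is only Borel in $r$, even for $\sigma=\sqrt2\,\Id$, $k_1\equiv1$ and Gaussian initial laws.
\item For every $\theta>1$, Theorem~\ref{thm:compact} fails if (D2) is assumed with this $\theta$.
\item Let $d\ge4$ and $\kappa>1$. Theorem~\ref{thm:compact} fails if (D1) is replaced by \eqref{P} with $\vartheta=0.95$, even for $\Lambda/\lambda\le\kappa$ and a complete bipartite graphon $k_2$.
\end{enumerate}
\end{theorem}

\section{The delay scheme}\label{sec:scheme}
Fix $n$ and let $\tau=T/n$. We construct regular densities $p_n^u$, with coefficients $b_n^u$ and $a_n^u$, successively on the intervals $(j\tau,(j+1)\tau]$. The functions
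\[r_{i,n}^u(t,x):=(k_ip_n)^u(t-\tau,x),\qquad i=1,2,\]
are known on each interval from the previous one. We set them to zero for $t\le\tau$ and on the null set where they are infinite. Let $b_n^u$ and $a_n^u$ be mollifications in $x$ of $b(\cdot,r_{1,n}^u)$ and $a(\cdot,r_{2,n}^u)$. We choose the mollification radius so small that
\begin{equation}\label{moll}
\int_I\int_{j\tau}^{(j+1)\tau}\int_{|x|<n}\big(|b_n^u-b(\cdot,r_{1,n}^u)|+|a_n^u-a(\cdot,r_{2,n}^u)|\big)\,dx\,dt\,du\le n^{-2}.
\end{equation}
We then continue the solution of \eqref{lin} with these coefficients and initial law $\nu^u$. Its law $Q_n^u$ is Borel in $u$. By Theorem~\ref{thm:krylov}(i) its occupation measure has a density $p_n^u$, which we choose jointly Borel. By \eqref{moll}, condition \eqref{approx} holds with $\eta_n=\delta_{(\tau,0)}$. If $a$ is scalar, so is $a_n^u$.

We need two scale invariant estimates. A \emph{cube} is a set $Q=[t_0,t_0+\ell^2)\times(x_0+[0,\ell)^d)$. It is \emph{dyadic} if $\ell\in2^{\mathbb Z}$, $t_0\in\ell^2\mathbb Z$ and $x_0\in\ell\mathbb Z^d$. Let $Q^-=Q-((4d+1)\ell^2,0)$, and let $Q^*\supset Q\cup Q^-$ be the concentric cube with side $8d\ell$. We call $Q$ \emph{admissible} if $\ell B\le1$ and the closure of $Q^*$ lies in $Z$.

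\begin{lemma}\label{lem:cube}
Regular densities are bounded in $L^{s_*}(Z)$ by a constant depending only on $d,\lambda,\Lambda,B,T$. There are $C,\mu>0$, depending only on $d,\lambda,\Lambda$, such that for every regular density $p$, every admissible cube $Q$ and every Borel set $\Gamma\subset Q$,
\begin{equation}\label{cube}
\av{p^{s_*}}{Q}^{1/s_*}\le C\av p{Q^*},\qquad\Big(\frac{|\Gamma|}{|Q|}\Big)^{\mu}\int_{Q^-}p\le C\int_\Gamma p .
\end{equation}
\end{lemma}
\begin{proof}
The first assertion follows from Theorem~\ref{thm:krylov}(i) by duality. For \eqref{cube} we rescale to $\ell=1$, so that $|\beta|\le1$.

Let $\varsigma$ be the first time at which $(t,X_t)\in\overline Q$. The strong Markov property and Theorem~\ref{thm:krylov}(i) give $\int_Qfp\le C\|f\|_{L^{d+1}}\PP(\varsigma<\infty)$. By Doob's inequality there is $c\in(0,1)$ such that, with conditional probability at least $\frac12$, $X$ stays within distance $1$ of $X_\varsigma$ during $[\varsigma,\varsigma+c]$. Hence $\PP(\varsigma<\infty)\le C\int_{Q^*}p$, and the first inequality follows.

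Let $R_0=2\sqrt d$. For $(t,x)\in Q^-$ we have $|x-x_0|<R_0/2$ and $Q\subset[t+R_0^2,t+2R_0^2)\times B_{R_0}(x_0)$. By the Markov property at time $t$ and Theorem~\ref{thm:krylov}(ii), $\int_\Gamma p\ge c|\Gamma|^\mu\,\PP((t,X_t)\in Q^-)$. Integration in $t$ gives the second inequality.
\end{proof}
The inequalities \eqref{cube} are preserved, with the same constants, under nonnegative superpositions. For the first one this is Minkowski's inequality, and the second one is linear in $p$.

\section{Proof of Theorem~\ref{thm:weak}}\label{sec:weak}
We take Theorem~\ref{thm:compact} for granted in this section. Let $\mathbf Q_n=du\,Q_n^u$, and let $(U,X)$ be the coordinates on $I\times C([0,T];\R^d)$. The law of $(U,X_0)$ does not depend on $n$, and the coefficients are bounded. So $(\mathbf Q_n)$ is tight. Along a subsequence, $\mathbf Q_n\to\mathbf Q$ narrowly, $p_n\rightharpoonup p$ in $L^{s_*}(I\times Z)$, and the conclusion of Theorem~\ref{thm:compact} holds. Testing with continuous functions shows that $p$ is the density of the measure $\mathbf Q(U\in du,X_t\in dx)\,dt$.

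The norms $\|p_n^v\|_{L^{s_*}(Z)}$ are bounded uniformly in $v$ and $n$. Approximating $h\in L^1(I)$ by bounded functions, we see that the limit in Theorem~\ref{thm:compact} is $\int hp^v\,dv$. We take $h=k_i(u,\cdot)$ and use the continuity of translations. This gives $r_{i,n}^u\to(k_ip)^u$ in $L^1_\loc(Z)$ for every $u$. By (C) and \eqref{moll},
\[b_n^u\to\bar b^u:=b(\cdot,(k_1p)^u),\qquad a_n^u\to\bar a^u:=a(\cdot,(k_2p)^u)\]
locally in measure on $I\times Z$.

Fix $\varphi\in C_c^\infty(\R^d)$. Then $f_n:=b_n\cdot\nabla\varphi+a_n:D^2\varphi$ converges in $L^{d+1}(I\times Z)$ to $f:=\bar b\cdot\nabla\varphi+\bar a:D^2\varphi$. For $\tilde f\in C_c(I\times Z)$, H\"older's inequality gives
\[\E_{\mathbf Q_n}\int_0^T|f_n-\tilde f|(U,t,X_t)\,dt\le C\|f_n-\tilde f\|_{L^{d+1}},\]
and the same bound holds for $\mathbf Q$ and $f$. Let $t_1<t_2$, and let $\Phi$ be a bounded continuous function of $U$ and $X|_{[0,t_1]}$. Choosing $\tilde f$ close to $f$, we can pass to the limit in
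\[\E_{\mathbf Q_n}\Big[\Phi\cdot\Big(\varphi(X_{t_2})-\varphi(X_{t_1})-\int_{t_1}^{t_2}f_n(U,t,X_t)\,dt\Big)\Big]=0 .\]
Thus $\mathbf Q$ solves the martingale problem for $(\bar b^U,\bar a^U)$ in the filtration generated by $U$ and $X$.

The matrix $\bar\sigma^u=\sigma(\cdot,(k_2p)^u)$ has a bounded inverse. By L\'evy's theorem,
\[W_t:=\int_0^t\bar\sigma^U(t',X_{t'})^{-1}\big(dX_{t'}-\bar b^U(t',X_{t'})\,dt'\big)\]
is a Wiener process in this filtration. Let $\Q^u$ be the conditional law of $(X,W)$ given $U=u$. Since $U$ is known at time $0$, the martingale identities and the equation hold under $\Q^u$ for a.e.\ $u$. Hence $((\Q^u),p)$ is a weak solution. It\^o's formula gives \eqref{FPE}.\qed

\section{Details for the proof of Theorem~\ref{thm:weak}: Proof of Theorem~\ref{thm:compact}}\label{sec:compact}
Put $s=1+\frac1{2d}$ in case (D1), and $s=2$ in case (D2). For a nonnegative integrable random variable $S$ with mean $\bar S$, define
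\[V(S):=\E\,|S/\bar S-1|^s\ \text{ if }\bar S>0,\qquad V(S):=0\ \text{ if }\bar S=0 .\]
If $(p_n,r_n)$ generates a Young measure $(Y_z)$, we write $(P,R)$ for a random vector with law $Y_z$, see Appendix~\ref{app:young}. Then $\bar P$, $\bar R$, $V(P)$ and $V(R)$ are functions of $z$. The following proposition concerns a single label.

\begin{proposition}\label{prop:local}
Assume (C), and (D1) or (D2). Let $p_n$ be regular densities with diffusion matrices $a_n$, scalar in case (D2). Let $r_n=\eta_n*q_n$, where the $q_n$ are nonnegative superpositions of regular densities with bounded total weight. Suppose that $a_n-a(\cdot,r_n)\to0$ locally in measure, and that $(p_n,r_n)$ generates a Young measure. Then, for a.e.\ $z$,
\[V(P)\le C(d,\lambda,\Lambda)\qquad\text{and}\qquad V(P)\le\theta_*V(R).\]
Here $\theta_*=\frac12$ in case (D1), and $\theta_*=\theta^2$ in case (D2).
\end{proposition}
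Steps 1 and 2 prove the proposition under (D1), and Step 3 proves it under (D2). Step 4 deduces Theorem~\ref{thm:compact}. In Steps 1--3, $\beta_n$ denotes the drift of $p_n$, and we may assume that $\beta_np_n$ converges weakly. In Steps 1 and 2 the constants depend only on $d,\lambda,\Lambda$.

\subsection{Step 1: Tails of the Young measure}
Let $(f_n,S)$ be $(p_n,P)$ or $(r_n,R)$. We show that there is $\delta>0$ with the following property. For a.e.\ $z$ with $\bar S>0$ and every integer $N\ge2$, the variable $m=S/\bar S$ satisfies
\begin{equation}\label{tails}
\E\,m^{s_*}\le C,\qquad\E\big[m^s1_{\{m>N\}}+1_{\{m<1/N\}}\big]\le CN^{-\delta}\,V(S).
\end{equation}

Fix an admissible dyadic cube $Q_0$. For large $n$, the function $f_n$ satisfies \eqref{cube} on all dyadic cubes $Q\subset Q_0$, since it is a superposition of small translates of regular densities. We let $n\to\infty$ in the first inequality of \eqref{cube}, using (Y1) and (Y2), and shrink $Q_0$ to a Lebesgue point. This gives the first bound in \eqref{tails}.

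For the second bound, let $c>0$ satisfy
\begin{equation}\label{start}
\av{\bar S}{Q_0^*}<2c,\qquad\av{\bar S}{Q_0^-}>c/2 .
\end{equation}
For large $n$, the same inequalities hold for $f=f_n$. Call a dyadic cube $Q\subset Q_0$ \emph{bad} if $\av f{Q^*}>2c$ or $\av f{Q^-}<c/2$. Let $Q_j$ be the maximal bad cubes. Their parents $\hat Q_j$ lie in $Q_0$ and are not bad. By Lebesgue's theorem, $c/2\le f\le2c$ a.e.\ on $Q_0\setminus\bigcup Q_j$. Every bad cube has $\av{|f-c|}{Q^*}\ge c/C$ and $Q^*\subset Q_0^*$. The parabolic maximal inequality therefore gives
\[\sum_j|Q_j|\le C\int_{Q_0^*}|f/c-1|^s .\]
The first inequality of \eqref{cube}, applied to $\hat Q_j$, gives
\[\int_{Q_j}(f/c)^s1_{\{f>Nc\}}\le N^{s-s_*}\int_{\hat Q_j}(f/c)^{s_*}\le CN^{s-s_*}|Q_j| .\]
The second one, applied to $\Gamma=\hat Q_j\cap\{f<c/N\}$, gives $(|\Gamma|/|\hat Q_j|)^\mu\le C/N$. We sum over $j$ and put $\delta=\min(s_*-s,1/\mu)$. Then
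\[\int_{Q_0}\big[(f_n/c)^s1_{\{f_n>Nc\}}+1_{\{f_n<c/N\}}\big]\le CN^{-\delta}\int_{Q_0^*}|f_n/c-1|^s .\]
The left integrand is lower semicontinuous in $f_n$. The right one is equi-integrable, because $s<s_*$. So the inequality passes to the Young measure.

For a.e.\ $z$ and every rational $c\in(\bar S(z)/2,2\bar S(z))$, all small dyadic cubes containing $z$ satisfy \eqref{start}. Lebesgue differentiation gives
\[\E\big[(S/c)^s1_{\{S>Nc\}}+1_{\{S<c/N\}}\big]\le CN^{-\delta}\,\E|S/c-1|^s .\]
Letting $c\to\bar S(z)$ and using Fatou's lemma, we obtain \eqref{tails}.

\subsection{Step 2: Contraction under (D1)}\label{sec:step2}
Fix a constant symmetric matrix $A$ with $\lambda\Id\le A\le\Lambda\Id$, and $\chi\in C_c^\infty(Z)$. By Lemma~\ref{lem:cube},
\[\big(a_n-a(\cdot,r_n)\big)p_n\to0\quad\text{in }L^s_\loc .\]
Hence $F_n:=(a_n-A)p_n$ converges weakly to $\bar F=\E F$, where $F=(a(z,R)-A)P$. We subtract from the Fokker--Planck equation for $p_n$ its weak limit, and multiply by $\chi$. Then $y_n:=\chi(p_n-\bar P)$ satisfies
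\[(\partial_t-A:D^2+1)y_n=\partial_i\partial_j\big(\chi(F_n-\bar F)_{ij}\big)+\dv e_n+e_n' ,\]
where $e_n$ and $e_n'$ are supported in $\operatorname{supp}\chi$ and tend to zero weakly in $L^s$.

Let $\mathcal G$ be the fundamental solution of the operator on the left. Both $\mathcal G$ and $\nabla\mathcal G$ belong to $L^1(\R^{1+d})$. Convolution with an integrable kernel is compact on $L^s$ functions supported in a fixed compact set. So the last two terms contribute $o(1)$ to $\|y_n\|_{L^s}$. The operators $\partial_i\partial_j\mathcal G*$ are bounded on $L^s(\R^{1+d})$ by the parabolic Calder\'on--Zygmund theorem \cite[Chapter IV]{LSU}. By (Y1),
\[\int|\chi|^s\,\E|P-\bar P|^s\le C\int|\chi|^s\,\E|F-\bar F|^s\le2^sC\int|\chi|^s\,\E|F|^s .\]
As $\chi$ is arbitrary, $\E|P-\bar P|^s\le C_1\E|(a(z,R)-A)P|^s$ for a.e.\ $z$. We first use a countable dense set of matrices $A$, and then continuity in $A$. This shows that, for a.e.\ $z$, the inequality holds for all $A$ simultaneously.

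Fix such a $z$ and take $A=a(z,\bar R)$. If $\bar P=0$ or $\bar R=0$, we get $V(P)=0$. Otherwise put $m=P/\bar P$ and $\rho=R/\bar R$. Then
\[V(P)\le C_1\,\E\big[|a(z,R)-a(z,\bar R)|^sm^s\big],\]
and $V(P)\le C$ by \eqref{tails}. Let $N,L\ge2$ be integers. We split the expectation over the events
\[\{m>N\},\qquad\{m\le N,\ \rho<1/L\},\qquad\{m\le N,\ \rho\ge1/L\}.\]
On the first two we use $|a(z,R)-a(z,\bar R)|\le\Lambda$ and \eqref{tails}. On the third we use (D1) and $|\log\rho|\le L|\rho-1|$. This gives
\[V(P)\le C_2N^{-\delta}V(P)+C_2N^s\big(L^{-\delta}+\theta_0^sL^s\big)V(R).\]
Choose $N$ with $C_2N^{-\delta}\le\frac12$. Then choose $L$, and finally $\theta_0$, so that the coefficient of $V(R)$ is at most $\frac14$. We obtain $V(P)\le\frac12V(R)$.

\subsection{Step 3: Contraction under (D2)}
Write $a_n=\alpha_n\Id$ and $w_n=\alpha_np_n$, so that $\partial_tp_n=\Delta w_n-\dv(\beta_np_n)$.

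We first bound $p_n$ in $L^2$. Let $\mathcal N(t)=\int p_n(1-\Delta)^{-1}p_n\,dx$. For fixed $n$ the coefficients are Lipschitz, so $p_n$ is bounded on $[t,T]\times\R^d$ for each $t>0$, by Aronson's estimate \cite{Ar}. We may therefore test the equation with $(1-\Delta)^{-1}p_n$. This gives
\[\mathcal N'\le-2\lambda\|p_n\|_2^2+C\|p_n\|_2\,\mathcal N^{1/2}\le-\lambda\|p_n\|_2^2+C\mathcal N .\]
Since $\|p_n(t)\|_1=1$, splitting the Fourier integral at radius $\xi$ gives $\mathcal N\le C\xi^d+\xi^{-2}\|p_n\|_2^2$ for every $\xi>0$. Hence $\|p_n\|_2^2\ge c\,\mathcal N^{1+2/d}$, and so $\mathcal N(t)\le C(1+t^{-d/2})$. Integrating the differential inequality, we find that $p_n$ is bounded in $L^2((t,T)\times\R^d)$ for each $t>0$.

Thus $p_n\rightharpoonup\bar P$ and $w_n\rightharpoonup\bar w:=\E[\alpha(z,R)P]$ in $L^2_\loc$. For $\chi\in C_c^\infty(Z)$ put $y_n=\chi(p_n-\bar P)$ and $v_n=\chi(w_n-\bar w)$. Then
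\[\partial_ty_n=\Delta v_n+\dv e_n+e_n',\]
with $e_n$ and $e_n'$ bounded in $L^2$ and supported in $\operatorname{supp}\chi$. The functions $\psi_n=(1-\Delta)^{-1}y_n$ are bounded in $H^1_tL^2_x\cap L^2_tH^2_x$ and tend to zero weakly. By the Aubin--Lions lemma, $\psi_n$ and $\nabla\psi_n$ tend to zero in $L^2_\loc$. We test with $\psi_n$, and use $\int y_n\partial_t\psi_n=0$ and $\Delta\psi_n=\psi_n-y_n$. This gives $\int v_ny_n\to0$, that is,
\[\int\chi^2\alpha_np_n^2\to\int\chi^2\bar P\,\bar w .\]
On the left we replace $p_n$ by $\min(p_n,N)$, apply (Y1), and let $N\to\infty$. We conclude that, for a.e.\ $z$,
\begin{equation}\label{cov}
\E[\alpha(z,R)P^2]\le\bar P\,\E[\alpha(z,R)P].
\end{equation}
In particular $V(P)\le\Lambda/\lambda$.

Let $\bar P>0$ and $m=P/\bar P$, and suppress $z$. Then \eqref{cov} says that $\E[\alpha(R)m(m-1)]\le0$. Since $\E(m-1)=0$,
\[\underline\alpha\,V(P)\le\E[\alpha(R)(m-1)^2]\le-\E\big[(\alpha(R)-\alpha(\bar R))(m-1)\big].\]
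If $\bar R=0$, the right-hand side vanishes. Otherwise (D2) gives $|\alpha(R)-\alpha(\bar R)|\le\theta\underline\alpha\,|R/\bar R-1|$. The Cauchy--Schwarz inequality now yields $V(P)\le\theta^2V(R)$. This completes the proof of Proposition~\ref{prop:local}.

\subsection{Step 4: The supremum over the labels}
The densities $p_n^u$ may also oscillate in $u$. We deal with this by rearranging the labels. Let $Y_n^u\in\mathcal Y$ be the Young measure $z\mapsto\delta_{(p_n^u(z),r_n^u(z))}$, and let
\[\eps_n(u)=\int_Z|a_n^u-a(\cdot,r_n^u)|\,e^{-|x|}\,dz .\]
By \eqref{approx}, $\eps_n\to0$ in $L^1(I)$. The laws of $(u,k_2(u,\cdot),Y_n^u,\eps_n(u))$ under $du$ are tight on $I\times L^1(I)\times\mathcal Y\times\R$. The joint law of the first two components does not depend on $n$. We pass to a subsequence and apply Skorokhod's theorem. This gives a probability space $(\Omega',\PP')$ with uniformly distributed variables $U_n$ and $U$ such that, almost surely,
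\[U_n\to U,\qquad k_2(U_n,\cdot)\to k_2(U,\cdot)\text{ in }L^1(I),\qquad Y_n^{U_n}\to Y,\qquad\eps_n(U_n)\to0 .\]
Approximation by continuous functions shows that
\begin{equation}\label{lusin}
h(U_n)\to h(U)\ \text{ in }L^1(\Omega')\quad\text{for every }h\in L^1(I).
\end{equation}
Write $p_n^\omega$ and $r_n^\omega$ for the functions with label $U_n(\omega)$. Let $(P^\omega,R^\omega)$ have law $Y_z(\omega)$, chosen jointly measurable in $(\omega,z)$. Proposition~\ref{prop:local} applies for a.e.\ $\omega$. In particular,
\[D(z):=\esssup_\omega V(P^\omega)(z)\le C\quad\text{for a.e.\ }z .\]

We claim that $V(R^\omega)\le D$ for a.e.\ $(\omega,z)$. Fix a typical $\omega$ and put $\gamma(\omega')=k_2(U(\omega),U(\omega'))$. Since $U_n$ is uniform,
\[r_n^\omega=\eta_n*\int k_2(U_n(\omega),U_n(\omega'))\,p_n^{\omega'}\,\PP'(d\omega').\]
Every regular density has $L^1(Z)$ norm $T$. So the convergence of the rows of $k_2$ and \eqref{lusin} give
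\[\|r_n^\omega-\tilde r_n\|_{L^1(Z)}\to0,\qquad\tilde r_n:=\eta_n*\int\gamma(\omega')\,p_n^{\omega'}\,\PP'(d\omega').\]
Taking weak limits, we find
\begin{equation}\label{mean}
\bar R^\omega=\int\gamma(\omega')\,\bar P^{\omega'}\,\PP'(d\omega').
\end{equation}
Let $\Phi$ be the maximum of finitely many linear forms on $\R^2$. By sublinearity and \eqref{mean},
\[\Phi(\tilde r_n,\eta_n*\bar R^\omega)\le\eta_n*\int\gamma(\omega')\,\Phi(p_n^{\omega'},\bar P^{\omega'})\,\PP'(d\omega').\]
We test with a nonnegative function in $C_c(Z)$ and let $n\to\infty$. The function $\Phi$ is Lipschitz, and $\eta_n*\bar R^\omega\to\bar R^\omega$ in $L^1(Z)$. So (Y1) and dominated convergence in $\omega'$ give, for a.e.\ $z$,
\[\E\,\Phi(R^\omega,\bar R^\omega)\le\int\gamma(\omega')\,\E\,\Phi(P^{\omega'},\bar P^{\omega'})\,\PP'(d\omega').\]
The function $(y,y')\mapsto y'|y/y'-1|^s$ on $\{y'>0\}$, with value $0$ at the origin, is convex and $1$-homogeneous. It is therefore an increasing limit of nonnegative functions $\Phi$ of the above form. Monotone convergence and \eqref{mean} give
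\[\bar R^\omega\,V(R^\omega)\le\int\gamma(\omega')\,\bar P^{\omega'}\,V(P^{\omega'})\,\PP'(d\omega')\le\bar R^\omega D .\]
This proves the claim.

By the claim and Proposition~\ref{prop:local}, $V(P^\omega)\le\theta_*D$ for a.e.\ $(\omega,z)$. Hence $D\le\theta_*D$. Since $D$ is finite, $D=0$ a.e. By (Y3) and Lemma~\ref{lem:cube}, $p_n^\omega\to\bar P^\omega$ in $L^1_\loc(Z)$ for a.e.\ $\omega$. Finally, \eqref{lusin} and dominated convergence show that, for every $h\in L^1(I)$,
\[\int_Ih(v)p_n^v\,dv=\int h(U_n(\omega))\,p_n^\omega\,\PP'(d\omega)\longrightarrow\int h(U(\omega))\,\bar P^\omega\,\PP'(d\omega)\quad\text{in }L^1_\loc(Z).\]
This proves Theorem~\ref{thm:compact}.\qed

\section{Proofs of Theorems~\ref{thm:strong} and~\ref{thm:unique}}\label{sec:strong}
\subsection{Proof of Theorem~\ref{thm:strong}}
Freeze the densities of a weak solution in the drift. For each $u$ we get an SDE with bounded Borel drift and a bounded, uniformly elliptic, Lipschitz diffusion coefficient. Such an equation is pathwise unique \cite{Ve,XXZZ}. Now adjoin the label as a further coordinate $U$, with $dU=0$. The resulting equation in $\R^{1+d}$, with initial law $du\,\nu^u(dx)$, has the weak solution $du\,\Q^u$. Conditioning on $U$ shows that it is pathwise unique. The Yamada--Watanabe theorem \cite[Chapter IV, Theorem 1.1]{IW} provides $F$. Existence follows from Theorem~\ref{thm:weak}, since (D1) holds trivially.\qed

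\subsection{Proof of Theorem~\ref{thm:unique}}
By the previous proof it suffices to show that any two solutions have the same densities $p$ and $\tilde p$. Write $k=k_1$ and $\beta=b(\cdot,kp)$. For $\eps>0$ put
\[h_t^u=g_t*\nu^u,\qquad H_t^u=g_{(1+\eps)t}*\nu^u .\]
It\^o's formula gives the Duhamel formula
\begin{equation}\label{duh}
p_t=h_t-\int_0^t\nabla g_{t-t'}*(\beta_{t'}p_{t'})\,dt',
\end{equation}
and $|\nabla g_t|\le C_\eps t^{-1/2}g_{(1+\eps)t}$. We iterate \eqref{duh}. The resulting series is bounded by $\sum_j(C\sqrt t)^j\,\Gamma(1+j/2)^{-1}H_t$, and the remainder tends to zero in $L^1$. Hence, for a.e.\ $u$ and with constants independent of $u$,
\begin{equation}\label{gauss}
p_t\le CH_t,\qquad|p_t-h_t|\le C\sqrt t\,H_t .
\end{equation}
The same bounds hold for $\tilde p$.

\emph{Case (i).} Choose $\eps$ so small that $\zeta:=\frac{d\eps}2+\frac{d(1-\gamma)}{2q}<\frac12$. For $t\le1$,
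\[g_{(1+\eps)t}\le Ct^{-d\eps/2}g_t^{1/(1+\eps)}\le Ct^{-d\eps/2}(1+g_t).\]
The rows of $k$ have bounded mass, so
\[kH_t\le Ct^{-d\eps/2}(1+kh_t),\qquad kh_t\le Ct^{-d/(2q)} .\]
By \eqref{gauss}, both $1+kp_t$ and $1+k\tilde p_t$ are at least $\frac12(1+kh_t)$ for $t\le\tau$, if $\tau$ is small. Let $M$ be the essential supremum of $|p_t^u-\tilde p_t^u|/H_t^u$ over $u$, $x$ and $t\le\tau$. It is finite by \eqref{gauss}. For $t\le\tau$,
\[|b(\cdot,kp_t)-b(\cdot,k\tilde p_t)|\le CM\,kH_t\,(1+kh_t)^{-\gamma}\le CMt^{-\zeta}.\]
Subtracting the two Duhamel formulas gives $M\le C\tau^{1/2-\zeta}M$. So $M=0$ for small $\tau$. By \eqref{gauss}, $\|p_t^u\|_{L^q}$ is bounded uniformly in $t\le T$ and $u$. We can therefore repeat the argument, with a fixed step length, up to time $T$.

\emph{Case (ii).} By \eqref{gauss} the densities are bounded. Put $e(t)=\int_I\|p_t^u-\tilde p_t^u\|_{L^1}du$. Since $k$ is bounded on $L^1(I)$, \eqref{duh} gives $e(t)\le C\int_0^t(t-t')^{-1/2}e(t')\,dt'$. Hence $e=0$.\qed

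\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}
\subsection{Proof of (i)}
Let $\nu^u=g_1\,dx$ and $b(t,x,r)=1_{\{r=g_{1+t}(x)\}}e_1$. Suppose that a solution exists, and put $y=\int_Ip^u\,du-g_{1+t}$. By \eqref{duh}, $y$ is the mild solution of
\[\partial_ty-\Delta y=-\partial_1\big(g_{1+t}1_{\{y=0\}}\big),\qquad y(0)=0 .\]
The function in brackets lies in $L^2(Z)$. So $y\in L^2_tH^1_x$, and
\[\tfrac12\|y(T)\|_2^2+\int_Z|\nabla y|^2=\int_Zg_{1+t}1_{\{y=0\}}\partial_1y=0,\]
because $\nabla y=0$ a.e.\ on $\{y=0\}$. Thus $y=0$. The equation then gives $\partial_1g_{1+t}=0$, which is false.

\subsection{Proof of (ii)}
Let $\varpi$ be the probability density proportional to $\exp(-\sqrt{1+|x|^2})$. Let $m>0$ be a smooth periodic function. Let $G$ be a smooth periodic field of positive definite symmetric matrices with $\dv G=0$. Put
\begin{equation}\label{device}
p=c\,\varpi m,\qquad A=G/m,\qquad\beta=A\nabla\log\varpi,
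\end{equation}
where $c$ normalises the mass. Then $\dv(Ap)=\beta p$. So $p$ is a stationary regular density with diffusion matrix $A$, and $|\beta|\le\sup|A|$.

Choose $r_1<1<r_2$ with $r_2/r_1=\theta$, and let $[\,\cdot\,]$ be the nearest point map onto $[r_1,r_2]$. Define $\alpha(x,r)=1/[r/\varpi(x)]$. Since $\underline\alpha=1/r_2$, the inequality in (D2) holds with the constant $r_2/r_1$. Let $m$ be smooth, periodic and nonconstant, with mean $1$ and values in $[r_1,r_2]$. For all labels, use \eqref{device} with $G=\Id$ and $m(n\,\cdot)$. The normalising constants tend to $1$. Hence \eqref{approx} holds with $k_2\equiv1$ and $\eta_n=\delta_0$. But no subsequence of $p_n$ converges in $L^1_\loc$.

\subsection{Proof of (iii)}
\textbf{Four states.} The indices $j,l\in\{1,2,3,4\}$ are read modulo $4$. Let $\pi_{jl}=\frac47,\frac27,\frac17,0$ for $l=j-1,j-2,j-3,j$, and let $\xi=(9,-4,-9,4)$. Then
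\begin{equation}\label{numbers}
7\Big(\xi_j-\sum_l\pi_{jl}\xi_l\Big)_j=(69,-63,-69,63),\qquad7\Big(\sum_l\pi_{jl}|\xi_l-\xi_j|\Big)_j=(69,73,69,73).
\end{equation}
There are two species $i\in\{1,2\}$, and $i'$ denotes the other one. For small $\eps>0$ put
\[m_j^1=1+\eps\xi_j,\qquad m_j^2=1+\eps\xi_{j-1},\qquad\theta_j^i=\frac{m_j^i-\sum_l\pi_{jl}m_l^i}{\sum_l\pi_{jl}\,m_l^i\,|m_l^{i'}-m_j^{i'}|}.\]
By \eqref{numbers}, $|\theta_j^i|$ tends to $\frac{69}{73}$ or $\frac{63}{69}$ as $\eps\to0$. Both numbers are less than $0.95$.

For $y\in J:=[1-9\eps,1+9\eps]$, let $A^i(y)$ be the diagonal matrix whose $j$-th entry is $1+\theta_j^i|y-m_j^{i'}|$ for $j\le4$, and whose other diagonal entries are $1$. Define
\[G_l^i=m_l^iA^i(m_l^{i'}),\qquad H_j^i=\tfrac1{15}\big(G_j^i+8G_{j-1}^i+4G_{j-2}^i+2G_{j-3}^i\big).\]
The choice of $\theta_j^i$ says that $G_j^i$ and $\sum_l\pi_{jl}G_l^i$ have the same $(j,j)$ entry. Consequently,
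\begin{equation}\label{T4}
H_{j+1}^i=\tfrac12(G_j^i+H_j^i),\qquad D^i_j:=\tfrac12(G_j^i-H_j^i)\ \text{ is diagonal with }(j,j)\text{ entry }0 .
\end{equation}

\noindent\textbf{Lamination.} Suppose that a pair of matrix fields equals $(H_{j+1}^1,H_{j+1}^2)$ on an open cube in $\R^d$. Let $\varphi=N^{-2}\chi(x)f(Nx_j)$. Here $\chi$ is a smooth cutoff with values in $[0,1]$, supported in the cube and equal to $1$ on most of it. The function $f$ is smooth and periodic, $|f''|\le1$, and $f''$ takes each of the values $\pm1$ on almost half a period. To the $i$-th field we add
\[\sum_{\substack{1\le h\le d\\h\ne j}}(D_j^i)_{hh}\Big(\partial_j^2\varphi\;e_h\otimes e_h+\partial_h^2\varphi\;e_j\otimes e_j-\partial_j\partial_h\varphi\,(e_j\otimes e_h+e_h\otimes e_j)\Big).\]
This perturbation is symmetric and divergence-free. It equals $\chi f''(Nx_j)D_j^i+O(1/N)$, and the error vanishes in the interior of $\{\chi=1\}$. By \eqref{T4}, the new pair equals $(G_j^1,G_j^2)$ on almost half of the cube, and $(H_j^1,H_j^2)$ on almost half of it. We repeat the construction on finitely many cubes that nearly fill the latter set.

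Start from $(H_1^1,H_1^2)$ on the unit cube, perform $n$ rounds, and extend periodically. We get smooth symmetric divergence-free fields $\mathsf G_n^i=\Id+O(\eps)$. The pair equals $(G_j^1,G_j^2)$ on an open set whose volume fraction tends to $2^{j-1}/15$. Choose smooth periodic functions $\mathsf m_n^i$ with values in $J$ that equal $m_j^i$ on this set, up to a vanishing volume fraction. Let $p_n^i$ be given by \eqref{device} with $\mathsf G_n^i(n\,\cdot)$ and $\mathsf m_n^i(n\,\cdot)$. The normalising constants converge to numbers $c^i=1+O(\eps)$.

\smallskip\noindent\textbf{The coefficient.} Let $I_1=[0,\frac13)$ and $I_2=[\frac13,1]$. Let $k_2$ be the indicator of $(I_1\times I_2)\cup(I_2\times I_1)$, and put $p_n^u=p_n^i$ for $u\in I_i$. Then $(k_2p_n)^u=|I_{i'}|\,p_n^{i'}$. Define
\[\tilde a\big(|I_{i'}|\,c^{i'}y\big)=A^i(y),\qquad y\in J,\quad i=1,2 .\]
This prescribes $\tilde a$ on two short intervals, near $\frac13$ and near $\frac23$. Extend it affinely between them and by constants outside, and put $a(x,r)=\tilde a(r/\varpi(x))$.

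For small $\eps$, condition \eqref{P} holds with $\vartheta=0.95$ for a.e.\ $r$. All the diffusion matrices are $\Id+O(\eps)$, so we may take $\Lambda/\lambda\le\kappa$. Where the fields take their $j$-th values, the diffusion matrix of $p_n^i$ is $A^i(m_j^{i'})$. Hence \eqref{approx} holds with $\eta_n=\delta_0$. However, the Young measure of $p_n^1$ has four atoms. So the conclusion of Theorem~\ref{thm:compact} fails for $h=1_{I_1}$.\qed

\appendix
\section{Occupation times}
\begin{theorem}[Krylov]\label{thm:krylov}
Let $X$ solve the equation in \eqref{lin}, starting from $x$ at time $t$.
\begin{enumerate}[label=(\roman*)]
\item For $S>0$ and Borel $f\ge0$,
\[\E\int_t^{t+S}f(t',X_{t'})\,dt'\le C(d,\lambda,\Lambda,B,S)\,\|f\|_{L^{d+1}(\R^{1+d})}.\]
\item For $R_0>0$ there are $c,\mu>0$, depending only on $d,\lambda,\Lambda,B,R_0$, such that
\[\E\int_t^{t+2R_0^2}1_\Gamma(t',X_{t'})\,dt'\ge c\,|\Gamma|^\mu\]
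whenever $|x-x_0|<R_0/2$ and $\Gamma\subset[t+R_0^2,t+2R_0^2)\times B_{R_0}(x_0)$ is Borel.
\end{enumerate}
\end{theorem}
Part (i) is in \cite[Chapter 2]{Kr1}. Part (ii) is the occupation time form of the Krylov--Safonov estimate, see \cite[Section 3]{Kr2}. It is proved there for the process stopped on leaving the cylinder, so the drift may be cut off outside it. For $d=1$ one adds an independent Brownian coordinate.

\section{Young measures}\label{app:young}
Let $\mathcal Y$ be the set of Borel maps $z\mapsto Y_z\in\mathcal P([0,\infty]^2)$, identified if they agree a.e. With vague convergence of the measures $Y_z\,dz$, it is a compact metrisable space. A sequence $(p_n,r_n)$ \emph{generates} $Y$ if $\delta_{(p_n,r_n)}\to Y$ in $\mathcal Y$. Suppose that the sequence is also bounded in $L^1(Z)$, and let $(P,R)$ have law $Y_z$. Then $P$ and $R$ are a.s.\ finite for a.e.\ $z$, and the following hold, see \cite{Ba,Mu}.
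\begin{enumerate}
\item[(Y1)] Let $f$ be Borel and continuous in its last two variables. If $f(\cdot,p_n,r_n)$ is locally equi-integrable, it converges weakly in $L^1_\loc$ to $\E f(\cdot,P,R)$.
\item[(Y2)] Let $f\ge0$ be Borel and lower semicontinuous in its last two variables. Then $\int\E f(\cdot,P,R)\le\liminf\int f(\cdot,p_n,r_n)$.
\item[(Y3)] If $P$ is deterministic for a.e.\ $z$, then $p_n\to\bar P$ locally in measure.
\end{enumerate}

\section{Fubini extensions}
\begin{theorem}[\cite{SZ}, see also {\cite[Appendix C]{GPR}}]\label{thm:fubini}
Let $E$ be a Polish space. There is a Fubini extension of the product of an extension of Lebesgue space on $I$ with a probability space, which has the following property. For every Borel map $u\mapsto\Q^u\in\mathcal P(E)$, it carries a jointly measurable family of essentially pairwise independent random variables with laws $\Q^u$.
\end{theorem}

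\end{document}
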